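\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Colourful matchings up to one edge per colour]{Colourful matchings up to one edge per colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of the $k$ members of a committee submits an assignment of $n$ candidates to $n$ jobs. Member $i$ is promised that $a_i$ of the final appointments will follow his or her proposal, where $a_1+\dots+a_k=n$. We show that the committee can always keep every promise up to one appointment. This is best possible, and it holds for all $n$, $k$ and $a_1,\dots,a_k$.

More precisely, any $k$ perfect matchings of $K_{2n}$ contain a matching with exactly $a_i$ edges taken from the $i$th one, provided $\sum a_i\le n-k+1$. As an application, we embed a class of hypertrees into all Steiner triple systems whose order is larger by an additive constant.
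\end{abstract}

\maketitle

\section{Introduction}

Arman, R\"odl and Sales~\cite{ARS} raised the following problem.

\begin{question}\label{q:main}
Let $a_1,\dots,a_k$ be non-negative integers with sum at most $n$. When is it true that for all edge-disjoint perfect matchings $M_1,\dots,M_k$ of $K_{2n}$, some matching $M$ satisfies $|M\cap M_i|\ge a_i$ for every $i\in[k]$?
\end{question}

For bipartite graphs and $a_1=\dots=a_k=1$ this is a question about transversals in Latin squares. In that setting Montgomery~\cite{Mo} proved that every Latin square of large order $n$ has a partial transversal of size $n-1$. The results of~\cite{ARS} concern a version of Question~\ref{q:main} in which a few spare matchings are provided.

\begin{definition}[\cite{ARS}]\label{def:happy}
A sequence $a_1,\dots,a_k$ is \emph{$(\varepsilon,n)$-happy} if for some integer $\ell$ with $k\le \ell\le(1+\varepsilon)k$, every family of $\ell$ edge-disjoint perfect matchings of $K_{2n}$ has distinct members $M_1,\dots,M_k$ for which a matching as in Question~\ref{q:main} exists.
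\end{definition}

The main theorem of~\cite{ARS} states that, for $n\ge n_0(\varepsilon)$, a sequence of positive integers with sum less than $(1-\varepsilon)n$ is $(\varepsilon,n)$-happy if its terms are all at most $n^{1-\varepsilon}$ or all at least $n^{\varepsilon}$.

Later work has gone in two directions. Munh\'a Correia, Pokrovskiy and Sudakov~\cite[Theorem~1.5]{MPS} showed that, for large $s$, any $s$ matchings of size $s+20s^{15/16}$ have a rainbow matching of size $s$. Applied to $a_i$ copies of each $M_i$, this answers Question~\ref{q:main} positively when $n$ is large and $\sum a_i\le n-20n^{15/16}$. Exact answers were obtained for three colours. Anastos, Fabian, M\"uyesser and Szab\'o~\cite{AFMS} proved that $a_1+a_2+a_3\le n-2$ suffices, and Boyadzhiyska, Christoph and Szab\'o~\cite{BCS} replaced $n-2$ by $n-1$ for bipartite graphs. The latter authors asked whether, for bipartite graphs and large $n$, a condition of the form $\sum a_i\le n-f(k)$ suffices for every $k$.

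We show that one can take $f(k)=k-1$, in all graphs and for all $n$.

\begin{theorem}\label{thm:main}
Let $M_1,\dots,M_k$ be edge-disjoint perfect matchings of $K_{2n}$, and let $a_1,\dots,a_k$ be non-negative integers with
$$\sum_{i=1}^k a_i\le n-k+1.$$
Then there is a matching $M$ with $|M\cap M_i|=a_i$ for all $i\in[k]$. In particular, the sequence $a_1,\dots,a_k$ is $(0,n)$-happy.
\end{theorem}

For $k=3$ this is the bound of~\cite{AFMS}. The error term does not grow with $n$, and it is smaller than the one obtained from~\cite{MPS} whenever $k\le 20n^{15/16}$.

If the error is measured in each colour separately, as it is in the committee problem, then Theorem~\ref{thm:main} gives the optimal result.

\begin{corollary}\label{cor:fair}
Let $M_1,\dots,M_k$ be edge-disjoint perfect matchings of $K_{2n}$.
\begin{itemize}
\item[(i)] For all positive integers $a_1,\dots,a_k$ with sum at most $n$, there is a matching $M$ with $|M\cap M_1|=a_1$ and $|M\cap M_i|=a_i-1$ for $2\le i\le k$.
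\item[(ii)] For all non-negative reals $\alpha_1,\dots,\alpha_k$ with sum at most $1$, there is a matching $M$ with $|M\cap M_i|\ge\lfloor\alpha_in\rfloor-1$ for all $i\in[k]$.
\end{itemize}
\end{corollary}

The error in (i) cannot be reduced to zero for any sequence of positive integers with sum $n>k\ge2$; see Section~\ref{section:remarks}.

It was noted in~\cite{ARS} that for rational $\alpha_i$ and large $n$ one can obtain $|M\cap M_i|\ge\alpha_in-K$, where $K$ depends on $\alpha_1,\dots,\alpha_k$. For equal shares $\alpha_i=1/k$, the bound $K\le 4k-6$ is announced in~\cite[Remark~1]{AFMS}, where the true value is predicted to be $1$. Corollary~\ref{cor:fair} confirms this prediction whenever $k$ divides $n$, and shows that $K=2$ works for all $n$, all $k$ and all shares. Additive errors that depend on the number of colours also arise from rounding linear programs for matchings with several budgets; see~\cite{GRSZ,AD}.

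Our proof needs the matchings to be neither perfect nor disjoint. Theorem~\ref{thm:main} is a special case of the following statement.

\begin{theorem}\label{thm:general}
Let $a_1,\dots,a_k$ be non-negative integers with sum $s$, and let $M_1,\dots,M_k$ be matchings in a finite graph such that
$$|M_i|\ge s+i-1\qquad\text{for all } i\in[k].$$
Then there are pairwise vertex-disjoint sets $A_i\subseteq M_i$ with $|A_i|=a_i$ for all $i\in[k]$.
\end{theorem}

We prove Theorem~\ref{thm:general} in Section~\ref{section:proof}, using neither the nibble nor necklace splitting. The argument builds on the proof for three colours in~\cite{AFMS}. From there we take the idea of choosing an alternating path of minimum length and observing that an exchange of edges which meets the path would shorten it. Exchanges of this kind go back to Hall~\cite{Hall}, and nested families closed under exchanges appear in the work of Hatami and Shor~\cite{HS}. The new point is that a shortest path disposes of one colour permanently at the price of two uncovered vertices, so that the colours can be treated one after another.

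In Section~\ref{section:STS} we return to the hypertrees called turkeys in~\cite{ARS}. There they were embedded into Steiner triple systems that are larger by a factor of $1+\varepsilon$. We show that a bounded number of additional vertices is enough.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. A vertex is \emph{free} in a matching $M$ if no edge of $M$ contains it. The length of a path is its number of edges.

\begin{definition}
Let $M$ and $N$ be matchings. An \emph{$(M,N)$-path} is a path $v_0v_1\dots v_{2\ell+1}$ with $\ell\ge0$ such that $v_0$ and $v_{2\ell+1}$ are free in $M$, the edges $v_{2j}v_{2j+1}$ belong to $N\setminus M$, and the edges $v_{2j-1}v_{2j}$ belong to $M$.
\end{definition}

Thus an $(M,N)$-path is an augmenting path for $M$ whose new edges come from $N$. Each of its inner vertices is covered by an edge of $M$ that lies on the path. The first lemma is standard.

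\begin{lemma}\label{lemma:paths}
If $|N|\ge|M|+t$, then there are $t$ vertex-disjoint $(M,N)$-paths.
\end{lemma}

\begin{proof}
The components of the symmetric difference of $M$ and $N$ are alternating paths and cycles. A component with more edges in $N$ than in $M$ has exactly one more, and is an $(M,N)$-path. Hence there are at least $t$ such components.
\end{proof}

Suppose that $x$ is free in $M$ and $yz\in M$. The \emph{switch} $(x,y,z)$ replaces $M$ by the matching
$$M'=(M\setminus\{yz\})\cup\{xy\}.$$
We call it a switch \emph{at} $x$. The free vertices of $M'$ are those of $M$, with $z$ in place of $x$. The next lemma describes the effect of a switch on a path.

\begin{lemma}\label{lemma:switch}
Let $P$ be an $(M,N)$-path, and let $M'$ be obtained from $M$ by a switch $(x,y,z)$.
\begin{itemize}
\item[(a)] If $x$ is not an end of $P$ and $yz\notin E(P)$, then $P$ is an $(M',N)$-path.
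\item[(b)] Suppose that either $x$ is not an end of $P$ and $yz\in E(P)$, or $x,y,z$ are the first three vertices of $P$. Then there is an $(M',N)$-path that is shorter than $P$ and has $z$ as an end.
\end{itemize}
\end{lemma}

\begin{proof}
Since $x$ is free in $M$, it is not an inner vertex of $P$.

{\bf Part (a).} The vertices $y$ and $z$ are covered by an edge of $M$ outside $P$, so they do not lie on $P$. Thus none of $x,y,z$ lies on $P$, and the switch changes nothing at the vertices of $P$.

{\bf Part (b).} Deleting $yz$ splits $P$ into two paths, each of which begins and ends with an edge of $N\setminus M$. Let $P'$ be the one that contains $z$. In both cases $P'$ contains neither $x$ nor $y$. Therefore $M'$ and $M$ contain the same edges of $P'$, and the end of $P'$ other than $z$ is still free in $M'$. As $z$ is also free in $M'$, the path $P'$ is an $(M',N)$-path.
\end{proof}

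Part (b) holds whichever end of the edge $yz$ is hit by the switch. For this reason odd cycles cause no difficulty below.

\section{Proof of Theorem~\ref{thm:general}}\label{section:proof}

We first derive the other two statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\sum a_i$. Every $M_i$ has $n\ge s+k-1$ edges, so Theorem~\ref{thm:general} provides sets $A_1,\dots,A_k$. Their union $M$ is a matching. Since the $M_i$ are edge-disjoint, $M\cap M_i=A_i$ for all $i\in[k]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fair}]
For (i), apply Theorem~\ref{thm:main} to the sequence $a_1,a_2-1,\dots,a_k-1$, whose sum is at most $n-k+1$. For (ii), discard the indices with $\lfloor\alpha_in\rfloor=0$ and apply (i) to the remaining ones, if there are any, with $a_i=\lfloor\alpha_in\rfloor$.
\end{proof}

\subsection{Proof plan}
Think of $a_i$ as the quota of colour $i$, and consider the largest matchings that exceed no quota. If the theorem fails, then each of them falls short in some colour. A switch that inserts an edge of such a colour produces another matching of the same kind, but we have no control over the colour of the edge that is removed.

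We therefore shrink the family of matchings under consideration. In step $i$ we take a shortest augmenting path in colour $i$, keep only those matchings for which this path is augmenting, and forbid further switches at its two ends. By Lemma~\ref{lemma:switch}, minimality has two consequences. First, every matching that we keep fills the quota of colour $i$. Second, no permitted switch can touch the path, so the smaller family is again closed under permitted switches. After $k$ steps we are left with a matching that fills all quotas.

\subsection{Formal proof}
A \emph{coloured matching} is a matching $M$ in which each edge $e$ has been given one colour $i\in[k]$ with $e\in M_i$. It is \emph{admissible} if it has at most $a_i$ edges of colour $i$ for every $i$. Colour $i$ is \emph{full} in an admissible matching if it occurs exactly $a_i$ times.

Let $\nu$ be the largest size of an admissible matching, and let $\Omega_0$ be the family of all admissible matchings of size $\nu$. If $\nu=s$, then the colour classes of any member of $\Omega_0$ are the required sets $A_i$. Assume for a contradiction that
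\begin{equation}\label{eq:nu}
\nu\le s-1.
\end{equation}

Let $M\in\Omega_0$. A \emph{legal switch} in $M$ is a switch $(x,y,z)$ together with a colour $c$ such that $xy\in M_c$ and $c$ is not full in $M$. The new edge $xy$ receives colour $c$, and all other edges keep their colours. The result of a legal switch is admissible and has size $\nu$, so it belongs to $\Omega_0$.

For $i=0,1,\dots,k$ we will construct a non-empty family $\Omega_i\subseteq\Omega_0$ and a set $F_i$ of at most $2i$ vertices such that every $M\in\Omega_i$ has the following properties.
\begin{itemize}
\item[(P1)] All vertices of $F_i$ are free in $M$.
\item[(P2)] The colours $1,\dots,i$ are full in $M$.
\item[(P3)] Every legal switch in $M$ at a vertex outside $F_i$ produces a member of $\Omega_i$.
\end{itemize}
For $i=0$ these hold with $F_0=\emptyset$. Let $i\in[k]$ and suppose that $\Omega_{i-1}$ and $F_{i-1}$ have been constructed.

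\medskip
{\bf Step 1: choice of a path.} Call a pair $(M,Q)$ a \emph{candidate} if $M\in\Omega_{i-1}$ and $Q$ is an $(M,M_i)$-path with at least one end outside $F_{i-1}$.

\begin{claim}\label{claim:exists}
There is a candidate.
\end{claim}

\begin{proof}
Take any $M\in\Omega_{i-1}$. By~\eqref{eq:nu} we have $|M_i|\ge s+i-1\ge|M|+i$, so Lemma~\ref{lemma:paths} gives $i$ vertex-disjoint $(M,M_i)$-paths. Together they have $2i$ ends, while $|F_{i-1}|\le 2i-2$.
\end{proof}

Among all candidates choose one, $(M^*,P)$, whose path is as short as possible. Let $u$ and $v$ be the ends of $P$, where $u\notin F_{i-1}$. Define
$$F_i=F_{i-1}\cup\{u,v\},\qquad
\Omega_i=\{M\in\Omega_{i-1}: P\text{ is an $(M,M_i)$-path}\}.$$
Then $|F_i|\le2i$ and $M^*\in\Omega_i$. In each $M\in\Omega_i$ the vertices of $F_{i-1}$ and both ends of $P$ are free, so (P1) holds.

We will use the minimality of $P$ in the following form.

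\begin{claim}\label{claim:minimal}
Let $M'$ be obtained from $M\in\Omega_i$ by a legal switch $(x,y,z)$ with $x\notin F_{i-1}$. Then $M'\in\Omega_{i-1}$, and no $(M',M_i)$-path with end $z$ is shorter than $P$.
\end{claim}

\begin{proof}
Since $M\in\Omega_{i-1}$, property (P3) of $\Omega_{i-1}$ gives $M'\in\Omega_{i-1}$. The vertex $z$ is covered by $M$, so property (P1) of $\Omega_{i-1}$ gives $z\notin F_{i-1}$. Consequently $(M',Q)$ is a candidate for every $(M',M_i)$-path $Q$ with end $z$, and $Q$ is at least as long as $P$.
\end{proof}

{\bf Step 2: colour $i$ is full.}

\begin{claim}\label{claim:full}
Every $M\in\Omega_i$ satisfies {\rm(P2)}.
\end{claim}

\begin{proof}
The colours $1,\dots,i-1$ are full because $M\in\Omega_{i-1}$. Suppose that colour $i$ is not full in $M$.

If $P$ consists of the single edge $uv$, then we can add this edge to $M$ with colour $i$. This gives an admissible matching of size $\nu+1$, which is impossible.

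Otherwise let $u,y,z$ be the first three vertices of $P$, read from $u$. Then $uy\in M_i$ and $yz\in M$, so $(u,y,z)$ with colour $i$ is a legal switch. Let $M'$ be its result. By Lemma~\ref{lemma:switch}(b) there is an $(M',M_i)$-path with end $z$ that is shorter than $P$. As $u\notin F_{i-1}$, this contradicts Claim~\ref{claim:minimal}.
\end{proof}

{\bf Step 3: the family is closed.}

\begin{claim}\label{claim:closed}
Every $M\in\Omega_i$ satisfies {\rm(P3)}.
\end{claim}

\begin{proof}
Let $M'$ be obtained from $M$ by a legal switch $(x,y,z)$, of any colour, with $x\notin F_i$. Then $x\notin F_{i-1}$, and $x$ is not an end of $P$.

If $yz\in E(P)$, then Lemma~\ref{lemma:switch}(b) gives an $(M',M_i)$-path with end $z$ that is shorter than $P$, contrary to Claim~\ref{claim:minimal}. Hence $yz\notin E(P)$, and $P$ is an $(M',M_i)$-path by Lemma~\ref{lemma:switch}(a). Since $M'\in\Omega_{i-1}$ by Claim~\ref{claim:minimal}, we conclude that $M'\in\Omega_i$.
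\end{proof}

This completes the construction. Finally, take any $M\in\Omega_k$. By (P2) all $k$ colours are full in $M$, so $\nu=|M|=s$. This contradicts~\eqref{eq:nu} and proves Theorem~\ref{thm:general}.\qed

\section{Trees in Steiner triple systems}\label{section:STS}

A Steiner triple system is a $3$-uniform hypergraph in which each pair of vertices lies in exactly one triple. A hypertree is a $3$-uniform hypergraph that can be built from one vertex by repeatedly adding a triple with one old vertex and two new ones.

Elliott and R\"odl~\cite{ER} conjectured that, for every $\varepsilon>0$, each large hypertree $T$ is contained in every Steiner triple system with at least $(1+\varepsilon)|V(T)|$ vertices. This has been proved by Im, Kim, Lee and Methuku~\cite{IKLM}. Earlier it was verified in~\cite{ARS} for the following hypertrees, under the assumptions that $c$ is fixed and that every $a_i$ is linear in $|V(T)|$.

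\begin{definition}[\cite{ARS}]
Let $C$ be a hypertree with $c$ vertices, and let $v_1,\dots,v_k$ be distinct vertices of $C$, where $k\ge1$. For each $i\in[k]$ add $a_i$ triples, each consisting of $v_i$ and two new vertices. The resulting hypertree is a \emph{$(c,a_1,\dots,a_k)$-turkey}.
\end{definition}

Theorem~\ref{thm:general} removes both assumptions and replaces the factor $1+\varepsilon$ by an additive term that does not depend on the $a_i$.

\begin{theorem}\label{thm:turkey}
Let $T$ be a $(c,a_1,\dots,a_k)$-turkey. Then every Steiner triple system with at least $|V(T)|+c+2k-3$ vertices contains a copy of $T$.
\end{theorem}

\begin{proof}
Let $s=\sum a_i$, so that $|V(T)|=c+2s$. Let $S$ be a Steiner triple system as in the statement. Each vertex of $S$ lies in exactly
$$r=\frac{|V(S)|-1}{2}\ge c+s+k-2$$
triples, and any two of these meet only in that vertex.

We first embed $C$, one triple at a time. When a triple is to be attached at a vertex $w$, at most $c-3$ other vertices have been used. Since $r>c-3$, some triple through $w$ avoids all of them. We obtain a copy $C'$ of $C$, and we denote the image of $v_i$ by $u_i$.

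For $i\in[k]$ let $M_i$ consist of the pairs $xy$ with $x,y\notin V(C')$ for which $\{u_i,x,y\}$ is a triple of $S$. Then $M_i$ is a matching. At most $c-1$ triples through $u_i$ contain another vertex of $C'$, so
$$|M_i|\ge r-(c-1)\ge s+k-1.$$
By Theorem~\ref{thm:general} there are vertex-disjoint sets $A_i\subseteq M_i$ with $|A_i|=a_i$. Adding to $C'$ the triples $\{u_i,x,y\}$ with $i\in[k]$ and $xy\in A_i$ gives a copy of $T$.
\end{proof}

\section{Concluding remarks}\label{section:remarks}

The following two examples from~\cite{AFMS} show in what sense our results are sharp.

Let $a_1,\dots,a_k$ be positive integers with sum $n>k\ge2$. The values of $\sum a_ix_i$ at $x=(1,\dots,k-1,k)$ and at $x=(1,\dots,k-1,k+1)$ differ by $a_k$. Hence for one of these two vectors $\sum a_ix_i\not\equiv0\pmod n$. Take two copies of $\mathbb Z_n$, and let $M_i$ join each $u$ in the first copy to $u+x_i$ in the second. Along any perfect matching between the copies the differences add up to $0$, so no matching has $a_i$ edges in every $M_i$. Thus an error of one edge, as in Corollary~\ref{cor:fair}(i), cannot be avoided.

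Next, split a disjoint union of copies of $K_4$ into three perfect matchings. Inside one copy a matching uses only one colour. So each colour that is used an odd number of times leaves two free vertices in a copy of its own, and three odd numbers with sum $n-1$ cannot be realised. Together the examples show that the bound $n-k+1$ in Theorem~\ref{thm:main} is best possible for $k\le3$.

Theorem~\ref{thm:general} also covers committees that may use each vertex $v$ up to $b(v)$ times. Let $H_1,\dots,H_k$ be edge-disjoint graphs with $\deg_{H_i}(v)\le b(v)$ for all $i$ and $v$, and suppose that $H_i$ has at least $s+i-1$ edges, where $s=\sum a_i$. Replace each $v$ by $b(v)$ copies and, for each $i$, attach the edges of $H_i$ at $v$ to distinct copies. This turns every $H_i$ into a matching. The theorem then gives a graph with exactly $a_i$ edges from each $H_i$ in which every vertex $v$ has degree at most $b(v)$.

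We have not determined the least possible total error for $k\ge4$. A conjecture of Gao, Ramadurai, Wanless and Wormald~\cite{GRWW} would imply that $\sum a_i\le n-2$ always suffices in Theorem~\ref{thm:main}, and for bipartite graphs $n-1$ is conjectured in~\cite{AFMS}. Our argument spends up to two free vertices on every colour, so it does not give a total error independent of $k$.

\end{document}
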